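# Existence and ordering of charmed dibaryon resonances at finite hyperfine splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four resonances with $J^\pi=0^+,1^+,1^+,2^+$ have been found numerically near the $\Sigma_cN$ and $\Sigma_c^*N$ thresholds in a potential model. We derive relations among such states that do not depend on the radial form of the interaction and hold to all orders in the tensor force. For any central potential and pion-like spin forces, a $0^+$ Feshbach level implies all four levels. They interlace with the heavy-quark doublets for every $\Sigma_c^*$–$\Sigma_c$ splitting. For a spin-spin force of either sign we obtain two inequalities among the binding energies, with optimal weights. Finally, we keep all couplings to the open channels at full strength and give explicit conditions under which the $0^+$, lower $1^+$ and $2^+$ states survive as $K$-matrix poles.

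## 1. Introduction

The force between a charmed baryon and a nucleon is the basic input for charmed nuclei, and it is still poorly known. Heavy quark spin symmetry arranges its bound states and resonances in doublets [1]. In nature the symmetry is broken by the $\Sigma_c^*$–$\Sigma_c$ splitting, $\Delta\simeq65$ MeV, which exceeds the binding energies in question.

Oka, Maeda and Liu [2,3] solved the $\Lambda_cN$–$\Sigma_cN$–$\Sigma_c^*N$ problem with the CTNN potential [4], a development of the meson exchange model of Ref. [5]. They found four Feshbach resonances, which merge into two doublets when $\Delta=0$. A $\Sigma_cN$ resonance had also been suggested in a quark model [6]. Extrapolations of lattice QCD data, on the other hand, give no $\Sigma_cN$ state in the $^3S_1$ wave [7,8]. Recent work on $\Lambda_cp$ correlations shows that the interaction remains unsettled [9,10]. It is therefore useful to know which features of the spectrum do not depend on the model.

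Spin partners of hadronic molecules are usually related through contact interactions [11], and their order has been inferred from meson saturation of the contact couplings [12]. Pion exchange combined with a finite splitting can alter contact-theory predictions substantially [13]. Variational comparison gives rigorous level orderings and mass inequalities in potential models [14,15], and we borrow that method. The difficulty here is that the four states obey different systems of tensor-coupled equations. We know of no earlier comparison theorem for them.

In this study we construct maps between the wave functions of these systems that preserve the norm and do not raise the energy. They establish the pattern of Refs. [2,3] for the Feshbach levels of a whole class of potentials (Sec. 3.1) and give quantitative inequalities (Sec. 3.2). Sec. 3.3 treats the open channels without approximation.

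## 2. Formulation

### 2.1 Channels

We consider isospin $1/2$ and positive parity. Let $\boldsymbol s$ be the spin of the light diquark, which is 0 in $\Lambda_c$ and 1 in $\Sigma_c^{(*)}$. Let $\boldsymbol\sigma/2$ and $\boldsymbol\sigma_Q/2$ be the spins of the nucleon and the charm quark. The light angular momentum is $\boldsymbol j=\boldsymbol L+\boldsymbol s+\boldsymbol\sigma/2$, and $\boldsymbol J=\boldsymbol j+\boldsymbol\sigma_Q/2$. Table 1 lists the channels. The projectors on $\Sigma_cN$ and $\Sigma_c^*N$ are denoted by $P$ and $P_*$.

**Table 1.** Coupled channels.

| $J^\pi$ | $j$ | $\Lambda_cN$ and $\Sigma_cN$ | $\Sigma_c^*N$ |
|---|---|---|---|
| $0^+$ | $1/2$ | $^1S_0$ | $^5D_0$ |
| $1^+$ | $1/2,\ 3/2$ | $^3S_1,\ ^3D_1$ | $^3S_1,\ ^3D_1,\ ^5D_1$ |
| $2^+$ | $3/2,\ 5/2$ | $^1D_2,\ ^3D_2$ | $^5S_2,\ ^3D_2,\ ^5D_2,\ ^5G_2$ |

### 2.2 Hamiltonian

Measured from the $\Lambda_cN$ threshold, the Hamiltonian is

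$$
H=\begin{pmatrix}h_\Lambda&W^\dagger\\ W&h+\delta+\Delta P_*\end{pmatrix},\qquad \delta\simeq167\ \text{MeV}.\tag{1}
$$

We assume that $h_\Lambda$, $h$ and $W$ do not act on the charm spin, so that only $\Delta\ge0$ breaks the symmetry. In particular, $\Sigma_cN$ and $\Sigma_c^*N$ share a reduced mass $\mu\simeq680$ MeV; the physical values differ by less than 1%. All potentials are local, bounded and exponentially decreasing. As in Refs. [2,3], the $\Lambda_cN\pi$ channel is omitted.

Except in Sec. 3.3, we use the operator structure of the CTNN model with unspecified radial functions,

$$
h=\frac{\boldsymbol p^2}{2\mu}+V_C+V_SX+V_TT+V_{LS}\,\ell ,\tag{2}
$$

$$
X=\boldsymbol s\cdot\boldsymbol\sigma,\qquad T=3(\boldsymbol s\cdot\hat{\boldsymbol r})(\boldsymbol\sigma\cdot\hat{\boldsymbol r})-X,\qquad \ell=\boldsymbol L\cdot\boldsymbol\sigma .
$$

Let $C(r)=3/(\mu r^2)$ be the $D$-wave barrier. We call the spin forces *pion-like* if, for all $r$,

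$$
V_T\le0,\qquad -C\le V_S\le0,\qquad -C/12\le V_{LS}\le0 .\tag{3}
$$

There is no restriction on $V_C$ or on the strength of $V_T$. Sec. 3.4 shows that the $\pi+\sigma$ exchange potential of Ref. [5] satisfies (3).

The binding energy of an operator is minus the bottom of its spectrum. It is zero when there is no bound state. We need the following binding energies:

- $b_j$, for $h$ in the sector $j$. These are the heavy-quark doublets.
- $B_0(\Delta)$ and $B_1(\Delta)$, for $h+\Delta P_*$ with $J=0,1$.
- $B_1^*$ and $B_2^*$, for $P_*hP_*$ with $J=1,2$.
- $B_0^\circ$ and $B_1^\circ$, for $PhP$ with $J=0,1$.

The *Feshbach levels* are the bound states of the channels closed at the given energy [16]. The lowest ones lie $B_0(\Delta)$ and $B_1(\Delta)$ below the $\Sigma_cN$ threshold, and $B_1^*$ and $B_2^*$ below the $\Sigma_c^*N$ threshold.

### 2.3 Spin matrices

Quantize the spins along $\hat{\boldsymbol r}$. Both $X$ and $T$ conserve the total projection $m$.

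In the light system, $|m|=3/2$ gives $X=1$ and $T=2$. For $|m|=1/2$, in the basis of light spin $(1/2,3/2)$,

$$
X=\operatorname{diag}(-2,1),\qquad T=\begin{pmatrix}0&\sqrt2\\ \sqrt2&-2\end{pmatrix}.\tag{4}
$$

Hence $X\le1$ and $T\le2$. Equation (4) is also the $(S,D)$ matrix of the $j=1/2$ sector.

By the projection theorem, $\boldsymbol s$ acts as $\frac43\boldsymbol S_Y$ within $\Sigma_c$ and as $\frac23\boldsymbol S_Y$ within $\Sigma_c^*$, where $\boldsymbol S_Y$ is the baryon spin. Thus $X=-2$ in $\Sigma_cN(^1S_0)$, while in $\Sigma_cN(^3S_1,{}^3D_1)$

$$
X=\tfrac23,\qquad T=\begin{pmatrix}0&4\sqrt2/3\\ 4\sqrt2/3&-4/3\end{pmatrix}.\tag{5}
$$

The largest eigenvalue of this $T$ is $4/3$, with eigenvector $(\sqrt2,1)/\sqrt3$.

For $\Sigma_c^*N$, let $e_{Sm}$ be the positive-parity state with total spin $S$ and projections $\pm m$. Here $X=-5/3$ for $S=1$ and $X=1$ for $S=2$. The states $e_{22}$, $e_{20}$ and $e_{10}$ have $T=2$, $-2$ and $2/3$. On $(e_{21},e_{11})$,

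$$
T=\begin{pmatrix}-1&\sqrt3\\ \sqrt3&-1/3\end{pmatrix}.\tag{6}
$$

The partial waves have components $\sqrt{(2L+1)/(2J+1)}\,\langle L0Sm|Jm\rangle$. With a suitable choice of phases,

$$
{}^3S_1=\frac{\sqrt2e_{11}+e_{10}}{\sqrt3},\qquad {}^3D_1=\frac{e_{11}-\sqrt2e_{10}}{\sqrt3},\qquad {}^5D_1=e_{21},
$$

$$
{}^5S_2=\frac{\sqrt2e_{22}+\sqrt2e_{21}+e_{20}}{\sqrt5},\qquad {}^3D_2=e_{11},\qquad {}^5D_2=\frac{2e_{22}-e_{21}-\sqrt2e_{20}}{\sqrt7}.
$$

In these two ordered bases,

$$
T_{J=1}=\begin{pmatrix}0&-\frac{\sqrt2}3&\sqrt2\\ -\frac{\sqrt2}3&\frac13&1\\ \sqrt2&1&-1\end{pmatrix},\qquad
T_{J=2}=\begin{pmatrix}0&\sqrt{\frac65}&\sqrt{\frac{14}5}\\ \sqrt{\frac65}&-\frac13&-\sqrt{\frac37}\\ \sqrt{\frac{14}5}&-\sqrt{\frac37}&\frac37\end{pmatrix}.\tag{7}
$$

By (6), the largest eigenvalue of $T_{J=1}$ is $\frac23(\sqrt7-1)<\frac43$. We shall also use the state

$$
D_*=\sqrt{\tfrac3{10}}\,{}^3D_2+\sqrt{\tfrac7{10}}\,{}^5D_2,\qquad \langle{}^5S_2|T|D_*\rangle=2,\quad \langle T\rangle_{D_*}=-\tfrac25,\quad \langle X\rangle_{D_*}=\tfrac15 .\tag{8}
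$$

In $D$ waves $\ell$ has the eigenvalues $-3$ and $2$, for $K=3/2$ and $5/2$, where $\boldsymbol K=\boldsymbol L+\boldsymbol\sigma/2$. Only $K=3/2$ can occur in (4) and (5). If $V_{LS}\le0$, moving a $D$ wave from these systems to any other channel therefore cannot raise the spin-orbit energy. Under (3), all $D$ waves obey

$$
\tfrac56C\le C+V_{LS}\,\ell\le\tfrac54C .\tag{9}
$$

### 2.4 Complex scaling

We recall how a Feshbach level becomes a pole. Suppose that the potentials are analytic, decreasing and bounded in norm by $v$ in a sector $|\arg r|\le\theta<\pi/4$. Under $r\to re^{i\theta}$ the continua rotate by $-2\theta$ about their thresholds. Bound states remain simple poles of the resolvent, and resonances appear as isolated eigenvalues [17].

Let the closed block $A$ have a level $-B<0$, and let all open thresholds lie at least $D$ below its threshold. The scaled free open-channel operator is normal. For $|z+B|\le\epsilon$, the resolvent of the open block is therefore bounded by

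$$
g=\big[(D-B)\sin2\theta-\epsilon-v\big]^{-1},
$$

and the self-energy it induces in the closed block is bounded by $v^2g$. On a small circle $|z+B|=\epsilon$ we have $\|(A_\theta-z)^{-1}\|\le M/\epsilon$ for some constant $M$.

Take $\epsilon=c/D$ with $c>Mv^2/\sin2\theta$. For large $D$ we have $Mv^2g/\epsilon<1$, so no eigenvalue crosses the circle while the coupling is raised from zero to full strength. Each Feshbach level thus gives a pole of $H$ within $c/D$ of it. This statement is asymptotic in the threshold gaps. Sec. 3.3 does without that limit.

## 3. Results

### 3.1 Existence and order of the four levels

**Theorem 1.** *For any $V_C$, any pion-like spin forces and any $\Delta\ge0$,*

$$
B_0(\Delta)\ \le\ b_{1/2}\ \le\ B_1^*\ \le\ B_1^\circ\ \le\ \left\{\begin{matrix}B_1(\Delta)\\ B_2^*\end{matrix}\right\}\ \le\ b_{3/2}.\tag{10}
$$

*In particular, if the $0^+$ Feshbach level exists, all four exist.*

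The levels always separate into a shallow pair ($0^+$ and upper $1^+$) and a deep pair (lower $1^+$ and $2^+$). For analytic potentials, Sec. 2.4 turns them into four poles when $\Delta$, and then $\delta$, are taken large enough. Conversely, if there is no $1^+$ level below $\Sigma_cN$, as Refs. [7,8] suggest, then $2^+$ is the only one of the four that can remain.

The chain orders every pair except the one in braces, whose order depends on $\Delta$. Indeed, $B_1(\Delta)$ decreases from $b_{3/2}$ at $\Delta=0$ to $B_1^\circ$ as $\Delta\to\infty$. Some sign condition is also necessary: for $V_T=V_{LS}=0$ and $V_S>0$, the $S$-wave potentials come in the opposite order.

*Proof.* The matrices are real, so real vectors $\psi(r)$ of reduced radial functions suffice. It is enough to map every trial function of one problem to a trial function of the next, with the same norm and no greater energy.

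**(i) $B_0(\Delta)\le b_{1/2}\le B_1^*$.** The first inequality follows from $\Delta P_*\ge0$. For the second, map a $j=1/2$ function $(u,w)$ to $u\,{}^3S_1+w\,{}^5D_1$ in $\Sigma_c^*N$. The $S$–$D$ element of $T$ is $\sqrt2$ in both (4) and (7). The energy therefore changes by at most

$$
\int\big(\tfrac13V_Su^2+V_Tw^2\big)\,dr\le0 .
$$

**(ii) $B_1^*\le B_1^\circ$.** Three channels must now be mapped to two, and we use a nonlinear map. Write the $\Sigma_c^*N$ function as

$$
\psi=\rho\,(\pm\cos\alpha,\ \boldsymbol n\sin\alpha),\qquad 0\le\alpha\le\pi/2,
$$

where $\boldsymbol n(r)$ is a unit vector in the $({}^3D_1,{}^5D_1)$ plane. Put $t=\sin^2\alpha$ and define the $\Sigma_cN$ function

$$
\tilde\psi=\rho\,(\cos\tilde\alpha,\ \sin\tilde\alpha),\qquad \sin^2\tilde\alpha=\tfrac23\min\!\big(t,\tfrac12\big).\tag{11}
$$

The norm and the central energy are unchanged. We have $|\psi'|^2\ge\rho'^2+\rho^2\alpha'^2$. Also $d\tilde\alpha/d\alpha$ is either zero or $\sqrt{2/3}\cos\alpha/\cos\tilde\alpha\le1$. The radial kinetic energy therefore does not increase. The remaining terms are compared at each $r$, per unit $\rho^2$.

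*Barrier, spin-orbit and spin-spin terms.* By (9), the first two together change by at most

$$
\tfrac54C\sin^2\tilde\alpha-\tfrac56Ct=-\tfrac56C\,(t-\tfrac12)_+,
$$

where $x_+=\max(x,0)$. The mean of $X$ changes from $-\frac53+\frac83t$ to $\frac23$. Since $-C\le V_S\le0$, this costs at most $\frac83C(t-\frac78)_+$. The sum of the two changes is not positive for $0\le t\le1$.

*Tensor term.* Since $V_T\le0$, we must show $\langle T\rangle_{\tilde\psi}\ge\langle T\rangle_\psi$. For $t\ge\frac12$ the left side is $\frac43$, which exceeds every eigenvalue of $T_{J=1}$.

For $t\le\frac12$, put $\tau=\tan\alpha\le1$ and $\boldsymbol n=[x(-1,3)+y(3,1)]/\sqrt{10}$, with $x^2+y^2=1$. From (7),

$$
\langle T\rangle_\psi=\pm\tfrac{4\sqrt5}3\,x\sin\alpha\cos\alpha+t\big(-\tfrac{22}{15}x^2+\tfrac45xy+\tfrac45y^2\big).
$$

Using $2xy\le x^2+y^2$, the last bracket plus $\frac89$ is at most $-\frac8{45}x^2+\frac{94}{45}y^2\le\frac94y^2$. As $4\sqrt5/3<3$, it follows that

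$$
\langle T\rangle_\psi+\tfrac89t\le f(\tau)\sin\alpha\cos\alpha,\qquad f(\tau)=\max_{0\le x\le1}\big[3x+\tfrac94\tau(1-x^2)\big].
$$

On the other side, (5) and (11) give

$$
\langle T\rangle_{\tilde\psi}+\tfrac89t=F(\tau)\sin\alpha\cos\alpha,\qquad F(\tau)=\tfrac{16}{3\sqrt3}\sqrt{1+\tau^2/3}.
$$

Both $f$ and $F$ are nondecreasing. For $\tau\le\frac23$ we have $f=3<F(0)$. For $\frac23\le\tau\le1$ we have

$$
f(\tau)\le f(1)=\tfrac{13}4<\tfrac{16\sqrt{31}}{27}=F(\tfrac23).
$$

Thus $f\le F$ throughout, which proves (ii).

**(iii) $B_1^\circ\le B_2^*$.** Write a $\Sigma_cN$ function as $\rho(\pm\cos\alpha,\pm\sin\alpha)$. First make both signs positive and replace $\sin^2\alpha$ by $\min(\sin^2\alpha,\frac13)$. This does not raise the radial kinetic energy or the positive $D$-wave term (9). By (5), it leaves $\langle X\rangle$ unchanged and does not lower $\langle T\rangle$. We may therefore assume that the components satisfy $u\ge\sqrt2\,w\ge0$.

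Now map $(u,w)$ to $u\,{}^5S_2+w\,D_*$. By (5) and (8), the energy changes by at most

$$
\int\Big\{V_S\big(\tfrac13u^2-\tfrac7{15}w^2\big)+V_T\Big[2\big(2-\tfrac{4\sqrt2}3\big)uw+\tfrac{14}{15}w^2\Big]\Big\}\,dr .
$$

The coefficients of $V_S$ and $V_T$ are nonnegative, so the change is not positive.

**(iv) $B_2^*\le b_{3/2}$.** Restriction to a subspace cannot increase a binding energy, so $B_2^*\le\max(b_{3/2},b_{5/2})$.

A $j=5/2$ function has $L=2$ or $4$. Its barrier and spin-orbit terms are at least $\frac56C$ for $L=2$, and at least $\frac{10}3C-\frac13C$ for $L=4$. Since $X\le1$ and $T\le2$, its energy is at least that of the scalar function $\rho=|\psi|$ in the potential $V_C+V_S+2V_T+\frac56C$.

Place the same $\rho$ in the $j=3/2$ state with $|m|=3/2$. This state has $X=1$, $T=2$ and $D$-wave weight $\frac12$. Its potential is at most $V_C+V_S+2V_T+\frac58C$. Hence $b_{5/2}\le b_{3/2}$.

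**(v) $B_1^\circ\le B_1(\Delta)\le b_{3/2}$.** The first inequality is again a restriction to a subspace. From $\Delta P_*\ge0$ we get $B_1(\Delta)\le\max(b_{1/2},b_{3/2})$, which equals $b_{3/2}$ by (i)–(iv). ∎

### 3.2 Spin-spin force of either sign

Quark exchange and the contact part of pion exchange can make $V_S$ positive at short distances. Two relations hold in that case as well.

**Theorem 2.** *Let $V_{LS}\le0$ and $B_1^\circ>0$, and let $P_S$ be the $S$-state probability of this bound state.*

*(a) If $V_S\ge2V_T$, then*

$$
B_2^*\ \ge\ B_1^\circ+\frac{P_S}{9-P_S}\,\big(B_1^\circ-B_0^\circ\big).\tag{12}
$$

*(b) If $V_T\le0$, then for every $V_S$*

$$
7B_2^*+B_1^*\ \ge\ 8B_1^\circ .\tag{13}
$$

By (13), a bound $\Sigma_cN$ triplet always has a $\Sigma_c^*N$ partner bound at least as deeply. By (12), there is such a partner with $J^\pi=2^+$ whenever the triplet lies below the singlet.

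*Proof.* Let $(u,w)$ be the normalized triplet ground state.

(a) Use $u/3$ as a trial function in $\Sigma_cN(^1S_0)$, and $\frac{\sqrt8}3u\,{}^5S_2+w\,D_*$ in $\Sigma_c^*N$. Their squared norms are $P_S/9$ and $1-P_S/9$.

Add the two energies. The $S$-wave terms reproduce those of $(u,w)$, because $\frac19(-2)+\frac89=\frac23$. So does the $S$–$D$ term, because $\frac{\sqrt8}3\cdot2=\frac{4\sqrt2}3$. Only the $D$-wave terms differ, and

$$
-\tfrac{P_S}9B_0^\circ-\big(1-\tfrac{P_S}9\big)B_2^*\ \le\ -B_1^\circ-\tfrac7{15}\int(V_S-2V_T)\,w^2\,dr\ \le\ -B_1^\circ .
$$

This is (12).

(b) Since $V_T\le0$, we may take $u,w\ge0$. Average the energies of the normalized $\Sigma_c^*N$ functions

$$
u\,{}^5S_2+w\Big(\sqrt{\tfrac17}\,{}^3D_2+\sqrt{\tfrac67}\,{}^5D_2\Big),\qquad u\,{}^3S_1+w\,{}^5D_1,
$$

with weights $\frac78$ and $\frac18$. The average of $X$ is $\frac78-\frac5{24}=\frac23$ in the $S$ wave and $\frac78\cdot\frac{13}{21}+\frac18=\frac23$ in the $D$ wave. Thus $V_S$ drops out of the comparison with (5).

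The averaged $S$–$D$ element of $T$ is

$$
\tfrac78\Big(\sqrt{\tfrac6{35}}+\sqrt{\tfrac{12}5}\Big)+\tfrac{\sqrt2}8>1.894>\tfrac{4\sqrt2}3 .
$$

The two $D$–$D$ elements are $\frac{47}{147}-\frac67\sqrt{2/7}\simeq-0.14$ and $-1$, and both exceed $-\frac43$. The averaged energy is therefore at most $-B_1^\circ$, which gives (13). ∎

The diagonal $S$-wave terms cancel identically in both proofs. The theorem therefore also allows additional central and spin-spin forces acting only in $S$ waves.

The weights are optimal. For $V_T=V_{LS}=0$ and a binding $V_C$, both relations are equalities to first order in $V_S$. Any other weights with the same sum would fail for one sign of a weak $V_S$.

### 3.3 Heavy quark symmetry at full channel coupling

We now drop (2) and (3) and allow any spin-symmetric potentials in (1), of any strength.

Each $j$ has a single $\Lambda_cN$ channel, with reduced mass $\mu_\Lambda$ and momentum $k$. Let $f_E$ and $g_E$ be the regular and irregular solutions of $h_\Lambda$ that behave as the sine and cosine of $kr-L\pi/2+\eta$, where $\eta$ is the background phase shift. Eliminating this channel with the standing-wave Green function gives

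$$
U(E)=WG(E)W^\dagger,\qquad G(E;r,r')=-\frac{2\mu_\Lambda}k\,f_E(r_<)\,g_E(r_>).\tag{14}
$$

For $E>0$, $U(E)$ is Hermitian, compact and continuous in $E$. It conserves $j$ exactly for every $\Delta$, since the hyperfine term does not act on $\Lambda_c$.

We call $E$ a *$K$-matrix pole* if $H\psi=E\psi$ has a nonzero regular solution that decays in the closed channels and is a pure cosine wave in the open ones. The phase $\eta$ is included in $\Lambda_cN$. At such an energy an eigenphase of $e^{-i\eta}Se^{-i\eta}$ equals $90^\circ$, unless the open amplitudes vanish and the state has zero width.

Let $\tilde b_j(E)$ be the binding energy of $h+U(E)$ in the sector $j$. It is the depth below threshold of a doublet that resonates at $E$ in the symmetry limit. Suppose that for $\delta-\bar b\le E\le\delta+\Delta$

$$
\underline a\le\tilde b_{1/2}(E)\le\bar a,\qquad \underline b\le\tilde b_{3/2}(E)\le\bar b,\qquad \tilde b_{5/2}(E)\le\bar b,
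$$

with $\bar a\le\bar b<\delta$. Let $d_a$ and $d_b$ bound the $D$-state probabilities of the $j=1/2$ and $3/2$ ground states on this interval. All these inputs refer to the symmetric problem.

**Theorem 3.**

*(a) If $\underline a>d_a\Delta$, there is a $0^+$ $K$-matrix pole with*

$$
\underline a-d_a\Delta\ \le\ \delta-E\ \le\ \bar a .\tag{15}
$$

*(b) If $\underline b>(1+8d_b)\Delta/9$, there is a $1^+$ $K$-matrix pole with*

$$
\underline b-\frac{1+8d_b}9\Delta\ \le\ \delta-E\ \le\ \frac12\Big[\bar a+\bar b-\Delta+\sqrt{(\bar b-\bar a)^2+\tfrac{14}9(\bar b-\bar a)\Delta+\Delta^2}\Big].\tag{16}
$$

*(c) Suppose that $\underline b>0$, that the potentials vanish for $r>R$, and that $2\mu(\Delta-\underline b)R^2\le x_1^2$. Here $x_1=2.798\ldots$ is the first zero of the spherical Neumann function $y_1$. Then there is a $2^+$ $K$-matrix pole at least $\underline b$ below the $\Sigma_c^*N$ threshold.*

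The upper bound in (16) has the form of the Breit–Rabi formula [18]. Part (c) needs no bound on the $D$-state probability.

*Proof of (a) and (b).* Let $\beta_J(E)$ be the binding energy of $h+U(E)+\Delta P_*$. It suffices to show that $\beta_J(E)$ lies between the stated bounds for all $E$ in the interval. By continuity, $\delta-E=\beta_J(E)$ then has a solution between those bounds. There $\beta_J>0$, so there is an eigenfunction $\psi$, and $(GW^\dagger\psi,\psi)$ is the required solution.

For $J=0$, $P_*$ is the $D$-wave projector. The lower bound in (15) follows by using the $j=1/2$ ground state as a trial function. The upper bound follows from $P_*\ge0$.

For $J=1$ we need the weight $p$ of $j=1/2$ in each $\Sigma_cN$ channel. The operator $\boldsymbol j\cdot\boldsymbol\sigma_Q$ equals $\frac12$ for $j=\frac12$ and $-\frac52$ for $j=\frac32$. Within $\Sigma_c$, we have $\boldsymbol s\cdot\boldsymbol\sigma_Q=-2$, and $\boldsymbol\sigma_Q$ acts as $-\frac23\boldsymbol S_Y$. Hence

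$$
3p-\tfrac52=-2-\tfrac23\,\boldsymbol K\cdot\boldsymbol S_Y .
$$

The values $\boldsymbol K\cdot\boldsymbol S_Y=\frac14$ and $-\frac54$ give $p=\frac19$ for $^3S_1$ and $p=\frac49$ for $^3D_1$.

The $S$-wave space is two-dimensional, so its $j=3/2$ state has $\Sigma_c^*N$ weight $\frac19$. The $j=3/2$ ground state therefore has $\langle P_*\rangle\le\frac19(1-d_b)+d_b$. This gives the lower bound in (16).

For the upper bound, let $\Pi$ project on $j=1/2$ and put $\omega=\bar b-\bar a$. Then

$$
h+U(E)+\Delta P_*\ \ge\ \Delta-\bar b+\omega\Pi-\Delta P .
$$

For each $L$, both $\Pi$ and $P$ are matrices of rank one, with $\operatorname{tr}\Pi P=p$. The lowest eigenvalue of the right side is

$$
\tfrac12\Big[\Delta-\bar a-\bar b-\sqrt{\omega^2+2(1-2p)\,\omega\Delta+\Delta^2}\Big].
$$

It is lowest for $p=\frac19$, which gives (16).

*Proof of (c).* The $\Sigma_cN$ channels may now be open, but by Table 1 they are all $D$ waves. Let $\gamma_L(\varepsilon)$ be the logarithmic derivative at $R$ of the free reduced wave of energy $\varepsilon$. We take the decaying wave for $\varepsilon\le0$ and the cosine wave for $\varepsilon>0$. For $\varepsilon\le0$, $\gamma_L$ increases with $\varepsilon$, and $\gamma_2(0)=-2/R$. For $\varepsilon>0$,

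$$
R\gamma_2=-2+x\,\frac{y_1(x)}{y_2(x)},\qquad x=\sqrt{2\mu\varepsilon}\,R .
$$

On $0<x\le x_1$ we have $y_1\le0$ and $y_2<0$. Thus $\gamma_2$ is continuous there and is no smaller than its value at any negative energy.

Let $\varepsilon_c$ be $E$ minus the threshold of channel $c$. On the $\Sigma_c^{(*)}N$ functions in $0<r<R$, define

$$
Q_E[\psi]=\langle\psi|h+U(E)|\psi\rangle_R-\sum_c\Big[\varepsilon_c\|\psi_c\|^2+\frac{\gamma_{L_c}(\varepsilon_c)}{2\mu}|\psi_c(R)|^2\Big],
$$

with the radial kinetic term written as $\int_0^R|\psi'|^2dr/2\mu$. This form has a discrete spectrum, and its lowest eigenvalue $\lambda(E)$ is continuous on $[\delta-\bar b,\ \delta+\Delta-\underline b]$. A zero mode joins smoothly to the exterior waves and gives a $K$-matrix pole.

At $E=\delta-\bar b$ all these channels are closed. Then $Q_E[\psi]$ is the expectation value of $h+U+\Delta P_*+\bar b\ge0$ in the decaying extension of $\psi$. Hence $\lambda\ge0$.

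At $E=\delta+\Delta-\underline b$, take the $j=3/2$ ground state $\phi$ of $h+U(E)$, coupled to $J=2$. The form would vanish on $\phi$ if every $\varepsilon_c$ were $-\tilde b_{3/2}(E)$. The actual values are $-\underline b$ in $\Sigma_c^*N$ and $\Delta-\underline b$ in $\Sigma_cN$. Passing to these values lowers neither $\varepsilon_c$ nor $\gamma_{L_c}$. Hence $Q_E[\phi]\le0$ and $\lambda\le0$.

It follows that $\lambda$ has a zero in the interval. ∎

### 3.4 Comparison with potential models

The radial functions of Refs. [2–5] are derived from a regulated Yukawa function $Y_1$, the Fourier transform of a positive multiple of $(q^2+m^2)^{-1}(q^2+\Lambda^2)^{-2}$. Each factor is a positive superposition of Gaussians. Hence $Y_1=\int e^{-ar^2}d\nu(a)$ with $\nu\ge0$, and

$$
Z_3=-\frac{Y_1'}{m^2r}\ge0,\qquad H_3=\frac{Y_1''-Y_1'/r}{m^2}\ge0,\qquad Y_3=H_3-3Z_3\le H_3 .
$$

The same representation gives $m^2r^2Z_3\le2Y_1(0)/e$. For $\Lambda>m$, the explicit formula in Ref. [5] gives $Y_1\le e^{-mr}/mr$.

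**Meson exchange without the contact term.** The $\pi+\sigma$ potential of Ref. [5] has $V_S=-A_\pi Y_1$ and $V_T=-A_\pi H_3$, with $A_\pi\simeq7$ MeV. The second condition in (3) holds whenever $A_\pi\le3e\,m_\pi^2/\mu\simeq226$ MeV.

The $\sigma$ exchange is $-A_\sigma[Y_1+(m_\sigma/2M_N)^2Z_3\,\ell]$ with $A_\sigma>0$. The third condition holds whenever its central depth $A_\sigma Y_1(0)$ is below $eM_N^2/2\mu\simeq1.76$ GeV. For $m_\sigma=0.6$ GeV, $\Lambda_\sigma=1$ GeV and the couplings of Ref. [4], the depth is below 0.5 GeV. Theorem 1 therefore applies to this potential with any spin-independent core added.

**The CTNN form.** Here $V_S=-A_\pi Y_3$ plus a quark-exchange term. The $S$-wave strengths in Ref. [4] correspond to a Gaussian times $(150+25X)$ MeV. Thus $V_S$ is positive near the origin, and Theorem 1 does not apply. However, $V_S\ge V_T\ge2V_T$ and $V_T,V_{LS}\le0$, so both parts of Theorem 2 hold for all cutoffs and core radii.

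Table 2 lists the published pole positions. They include open-channel shifts, so the comparisons below are illustrations rather than tests of the theorems.

**Table 2.** Depths below threshold of the poles reported in Ref. [2].

| State | $0^+$ | $j=1/2$ doublet | upper $1^+$ | lower $1^+$ | $2^+$ | $j=3/2$ doublet |
|---|---|---|---|---|---|---|
| Depth (MeV) | 4 | 5 | 7 | 23 | 25 | 27–28 |

The six numbers follow the order of (10). They also saturate (12) and (13) within rounding, giving 25 against 25.4 (for $P_S=1$) and 182 against 184.

If $\tilde b_{1/2}$ and $\tilde b_{3/2}$ are approximated by the constants 5 and 27.5 MeV, the upper bounds in (15) and (16) are 5 and 25.6 MeV. The three existence conditions of Theorem 3 become $d_a\lesssim7.7\%$, $d_b\lesssim35\%$ and $R\lesssim2.4$ fm. The $2^+$ depth would then be at least 27.5 MeV, against the reported 25 MeV. This approximation neglects the energy dependence of $U$ and the difference between $K$-matrix and $S$-matrix poles, and should not be trusted to better than a few MeV.

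## 4. Summary

We have shown that the four-level pattern of the $\Sigma_c^{(*)}N$ system holds for a whole class of interactions. For any central potential and pion-like spin forces, the $0^+$ Feshbach level implies the other three, and the levels obey (10) at every hyperfine splitting. The inequalities (12) and (13) allow a spin-spin force of either sign and cover potentials of the CTNN form. With all channels fully coupled, Theorem 3 gives conditions on the symmetric problem that guarantee three of the states at the physical splitting. The proofs use only the spins of the constituents, so they apply equally to $\Sigma_b^{(*)}N$.

The results do not decide whether QCD supplies enough attraction, and they do not determine the widths at the physical thresholds. For the upper $1^+$ state, the passage from a Feshbach level to a pole is established only for large threshold gaps. Within the pion-like class, the $2^+$ level exists whenever the $0^+$, the upper $1^+$ or the single-channel $\Sigma_cN$ triplet is bound. This makes $\Sigma_c^*N({}^5S_2)$ a natural next channel for lattice calculations.
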